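\documentclass{article}
\usepackage{fullpage}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\wG}{\widehat G}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Tr}{Tr}

\title{On the second eigenvalue multiplicity of Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\providecommand{\keywords}[1]{\textbf{\textit{Keywords}} #1}

\begin{document}

\maketitle

\begin{abstract}
How often can the second largest eigenvalue of a connected Cayley graph of bounded degree and order $n$ be repeated? The question comes from the work of Jiang, Tidor, Yao, Zhang, and Zhao on equiangular lines. Haiman, Schildkraut, Zhang, and Zhao obtained multiplicity $n^{2/5}-1$. They identified $\sqrt n$, the limit on the dimension of an irreducible representation, as an apparent barrier for constructions based on groups, and asked for examples beyond it. We show that Cayley graphs do go beyond it. For every odd prime power $q$ we give an explicit infinite family of connected $(q+1)$-regular Cayley graphs whose second largest eigenvalue is exactly $2\sqrt q$ and has multiplicity $\Omega(n^{2/3}/\log^2 n)$. In particular, the examples are Ramanujan graphs.
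\end{abstract}

\keywords{
Eigenvalue multiplicity, Cayley graphs, Ramanujan graphs, Group representations, Gauss sums, Sali\'e sums.
}

\section{Introduction and Motivation}\label{Section_intro}

Let $X$ be a finite simple graph on $n$ vertices, and list the eigenvalues of its adjacency matrix as $\lambda_1\geq\lambda_2\geq\dots\geq\lambda_n$. When $X$ is connected, $\lambda_1$ occurs only once in this list. The number of times that $\lambda_2$ occurs is the {\em second eigenvalue multiplicity} of $X$. This parameter governs the number of equiangular lines with a fixed angle in high dimension, and the solution of that problem rests on the following bound.

\begin{thm}[Jiang, Tidor, Yao, Zhang, and Zhao \cite{JTYZZ}]
A connected graph with $n$ vertices and maximum degree at most $d$ has second eigenvalue multiplicity $O_d(n/\log\log n)$.
\end{thm}

For regular graphs, McKenzie, Rasmussen, and Srivastava \cite{MRS} lowered the bound to $n/(\log n)^{1/5-o(1)}$. See Zhao \cite{Zhao} for a survey.

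The natural source of high multiplicity is symmetry. Given a finite group $G$ and a subset $S=S^{-1}$ not containing the identity, the {\em Cayley graph} $\Cay(G,S)$ joins each $g\in G$ to the elements $gs$ with $s\in S$. Its eigenvalues are those of the matrices $\rho(S)=\sum_{s\in S}\rho(s)$, where $\rho$ runs over the irreducible representations of $G$, and each of these matrices is counted $\dim\rho$ times. Thus every connected Cayley graph of $PSL(2,p)$ has second eigenvalue multiplicity $\Omega(n^{1/3})$. In the opposite direction, Lee and Makarychev \cite{LM} showed that the multiplicity is bounded for Cayley graphs with bounded doubling constant. The problem of finding the largest multiplicity among Cayley graphs of bounded degree is raised in \cite[Sec.\ 6]{JTYZZ} and again in \cite[Question 1.2]{HSZZ}. The best lower bound for it that we know of in the literature is the following.

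\begin{thm}[Haiman, Schildkraut, Zhang, and Zhao \cite{HSZZ}]\label{HSZZ_Theorem}
There are infinitely many connected $18$-regular Cayley graphs whose second eigenvalue multiplicity is at least $n^{2/5}-1$, where $n$ is the number of vertices.
\end{thm}

The same paper reaches $\sqrt{n/\log_2 n}$ with graphs that are not regular. Both constructions place $\lambda_2$ in one large irreducible representation. No irreducible representation of a group of order $n$ has dimension above $\sqrt n$. For this reason the authors of \cite{HSZZ} describe $\sqrt n$ as an apparent barrier for methods based on representations, and ask for constructions that pass it. We consider their problem in its most restrictive setting.

\begin{question}[cf.\ {\cite[Sec.\ 1.1]{HSZZ}}]\label{Main_Question}
Are there arbitrarily large connected Cayley graphs of bounded degree whose second eigenvalue multiplicity exceeds $\sqrt n$?
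\end{question}

The restriction to Cayley graphs matters, because edges cannot be subdivided and vertices cannot be replaced by gadgets, as they can in a general graph. We show that the answer is nevertheless yes, with a power of $n$ to spare. Recall that a connected $(q+1)$-regular graph is {\em Ramanujan} if each of its eigenvalues other than $\pm(q+1)$ has absolute value at most $2\sqrt q$.

\begin{thm}\label{Main_Theorem}
For every odd prime power $q$ there are a constant $c>0$ and infinitely many connected $(q+1)$-regular Ramanujan Cayley graphs with the following property. The second largest eigenvalue equals $2\sqrt q$, and its multiplicity is at least
$$
c\,\frac{n^{2/3}}{\log^2 n},
$$
where $n$ is the number of vertices.
\end{thm}

Take $q=3$ and $d\geq 5$, and form the Cartesian product of such a graph with the complete graph $K_{d-3}$. The product is a connected Cayley graph of degree $d$. Its eigenvalues are the numbers $\lambda_i+d-4$ and $\lambda_i-1$, and the latter are at most $3<2\sqrt3+d-4$. This gives all degrees from four on.

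\begin{cor}\label{Main_Corollary}
For every $d\geq4$ there are infinitely many connected $d$-regular Cayley graphs with second eigenvalue multiplicity $\Omega_d(n^{2/3}/\log^2 n)$.
\end{cor}

Our explicit eigenvector computation is in the spirit of the work of Gupta and Taranchuk \cite{GT} on the graphs $D(5,q)$, which in turn follows Moorhouse, Sun, and Williford \cite{MSW}. In \cite{GT} a Cayley graph of a non-abelian $p$-group is studied through explicit representations. The entries of $\rho(S)$ are evaluated by quadratic Gauss sums, eigenvectors are written down directly, and the eigenvalues appear as character sums, to which Weil's bound applies. Here we find representations in which such a bound holds with equality. Our groups are $p$-groups up to bounded index, and the character sum that arises is a Sali\'e sum. It has an exact value with two terms, and this lets us produce the eigenvalue $2\sqrt q$ throughout a large reducible representation. Hence the dimension of a single irreducible representation is no longer a limit.

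Two of our ingredients are not new. The generators are those of Morgenstern \cite{MOR}, written with skew polynomials as in \cite{LSV2}, and the fact that no nontrivial eigenvalue exceeds $2\sqrt q$ is quoted from the theory of automorphic forms. Also, our eigenvector is a finite version of the theta series attached to a quadratic extension; see Weil \cite{Weil} and Shalika and Tanaka \cite{ST}. Such series give the classical Maass forms of eigenvalue $1/4$ \cite{Maass}. What we add is a choice of modulus for which a large proportion of these series lie exactly on the Ramanujan bound, and an elementary count of the resulting eigenvectors.

Section \ref{Section_graphs} defines the graphs and estimates their order. Section \ref{Section_background} contains the facts about character sums and automorphic forms that are needed later. A representation $\rho$ is constructed in Section \ref{Section_rep}, and in Section \ref{Section_matrix} we show that $2\sqrt q$ is an eigenvalue of $\rho(S)$. In Section \ref{Section_spectrum} we bound its multiplicity in the graph and identify it as the second largest eigenvalue, which proves Theorem \ref{Main_Theorem}.

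\section{The graphs \boldmath{$X(m,q)$} and their groups}\label{Section_graphs}

From now on $q$ is a power of an odd prime $p$. For $a\in\F_{q^2}$ write $\bar a=a^q$ and $\Tr(a)=a+\bar a$. Let
$$
U=\{\xi\in\F_{q^2}:\xi\bar\xi=1\},
$$
a cyclic group of order $q+1$. Fix $\iota\in\F_{q^2}^*$ with $\bar\iota=-\iota$.

Let $\cO$ be the ring of skew polynomials $\sum_r a_rz^r$ with $a_r\in\F_{q^2}$, in which $za=\bar az$. It has no zero divisors. Put $t=z^2$, so that $\F_q[t]$ is the center of $\cO$. Each element of $\cO$ is $x=A+Bz$ with $A,B\in\F_{q^2}[t]$, and we set $x^*=\bar A-Bz$. Then $a^*=\bar a$, $z^*=-z$, $(xy)^*=y^*x^*$, and
\begin{align}\label{norm}
xx^*=x^*x=A\bar A-tB\bar B\in\F_q[t].
\end{align}
We call $xx^*$ the {\em norm} of $x$. For $\xi\in U$ we have
\begin{align}\label{inverse}
(1+\xi z)(1+\xi z)^*=(1+\xi z)(1-\xi z)=1-t.
\end{align}
Degrees of elements of $\cO$ are degrees in $z$.

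Let $m\geq7$ be an integer such that $2m+1$ is a power of $p$. Define
$$
f=t^m(1+t)^2,\qquad W=\cO/f\cO\;\cong\;\cO/z^{2m}\cO\times\cO/(1+t)^2\cO.
$$
The map $*$ descends to the finite ring $W$. As $q$ is odd, $1-t$ is coprime to $f$. So $1-t$ and all the elements $1+\xi z$ are units of $W$.

The monomials $\xi z^r$, with $\xi\in U$ and $r\in\Z$, form a group $M$. The pairs $(x,\xi z^r)\in W^\times\times M$ with $xx^*=(1-t)^r$ form a subgroup of $W^\times\times M$, and $(1-t,-t)$ is a central element of this subgroup. Let
$$
\wG=\{(x,\xi z^r)\in W^\times\times M: xx^*=(1-t)^r\}\big/\langle(1-t,-t)\rangle,
$$
and let
$$
S=\{s_\xi:\xi\in U\}\subset\wG,\qquad s_\xi=(1+\xi z,\xi z).
$$
Thus a word in $S$ records a product of polynomials $1+\xi z$ by its residue modulo $f$ and by its leading term. The $q+1$ elements $s_\xi$ are distinct and nontrivial, and $s_\xi s_{-\xi}=1$ by (\ref{inverse}). Let $G$ be the subgroup of $\wG$ generated by $S$. Our graph is
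$$
X(m,q)=\Cay(G,S).
$$
It is connected and $(q+1)$-regular.

Finally, let $P$ be the group of all $\gamma\in W$ with $\gamma\gamma^*=1$ that are congruent to $1$ both modulo $z$ and modulo $(1+t)^2$. An element of $P$ is determined by its residue modulo $z^{2m}$. We regard $P$ as a subgroup of $\wG$ through $\gamma\mapsto(\gamma,1)$.

\begin{lem}\label{order}
We have $|P|=q^{3m-1}$ and $|P|\leq|G|\leq|\wG|\leq2(q+1)^2q^8|P|$.
\end{lem}

\begin{proof}
Identify $P$ with its image in $\cO/z^{2m}\cO$. Suppose that $1+bz^r+\cdots$ lies in $P$, where $1\leq r<2m$ and the dots are terms of higher degree. If $r$ is even, the norm condition gives $b+\bar b=0$. Filtering $P$ by $r$, we get $|P|\leq(q^2)^mq^{m-1}=q^{3m-1}$.

The group $1+t\F_q[t]$ modulo $t^m$ has odd order, so it contains an element $\kappa$ with $\kappa^2(1-t)=1$. The rule $(x,\xi z^r)\mapsto\kappa^rx \bmod z^{2m}$ is a well defined homomorphism on $\wG$. It maps $G$ onto the subgroup $P'$ of $P$ generated by the elements $\kappa(1+\xi z)$. Let $V_r$ be the additive group of all $b$ for which $P'$ contains an element $1+bz^r+\cdots$. The additive span of $U$ is a subfield of $\F_{q^2}$ with more than $q$ elements, so $V_1=\F_{q^2}$. The commutator of $1+az+\cdots$ and $1+bz^r+\cdots$ is
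$$
1+(az\cdot bz^r-bz^r\cdot az)+\cdots=
\begin{cases}
1+(a\bar b-\bar ab)z^{r+1}+\cdots,&\text{if $r$ is odd};\\
1-2ab\,z^{r+1}+\cdots,&\text{if $r$ is even and $\bar b=-b$}.
\end{cases}
$$
By induction, $V_r=\F_{q^2}$ for odd $r<2m$ and $V_r=\iota\F_q$ for even $r<2m$. Hence $|P'|=q^{3m-1}$. It follows that $P'=P$ and $|G|\geq|P|$.

Each element of $\wG$ has a representative $(x,\xi z^r)$ with $r\in\{0,1\}$. There are $2(q+1)$ choices of $\xi z^r$, and at most $q^8$ choices of $x$ modulo $(1+t)^2$. Modulo $z^{2m}$, the possible $x$ form a coset of the group of elements of norm one. That group has order at most $(q+1)|P|$, since taking the constant term maps it to $U$ with kernel $P$.
\end{proof}

\section{Background on characters and function fields}\label{Section_background}

Fix a nontrivial additive character $\psi$ of $\F_q$. Let $\eta$ be the quadratic character of $\F_q$, with $\eta(0)=0$, and let $\g=\sum_{x\in\F_q}\eta(x)\psi(x)$ be the Gauss sum. Then $\g^2=\eta(-1)q$; see \cite[Ch.\ 5]{LN}. Let $\nu(\xi)=\xi^{(q+1)/2}=\pm1$ be the quadratic character of $U$. Directly from the definition,
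\begin{align}\label{nu}
\nu(\bar\xi)=\nu(\xi),\qquad\nu(-1)=-\eta(-1),\qquad\nu(a/\bar a)=\eta(a\bar a)\quad\text{for }a\in\F_{q^2}^*.
\end{align}

\begin{lem}\label{gauss}
Let $Q$ be a quadratic form on a finite $\F_q$-vector space $V$, and let $V_0$ be the radical of the bilinear form $Q(x+y)-Q(x)-Q(y)$. Then $\left|\sum_{x\in V}\psi(Q(x))\right|^2=|V||V_0|$.
\end{lem}

\begin{proof}
The left side equals $\sum_{y}\sum_{x}\psi(Q(x+y)-Q(x))=|V|\sum_{y\in V_0}\psi(Q(y))$. Since $q$ is odd, $Q$ vanishes on $V_0$.
\end{proof}

The next lemma is Sali\'e's evaluation \cite{Salie}, in its version for the group $U$. We include the short proof.

\begin{lem}\label{salie}
For every $a\in\F_{q^2}$,
$$
\sum_{\xi\in U}\nu(\xi)\psi(\Tr(a^2\xi))=\g\,\big(\psi(-2a\bar a)-\psi(2a\bar a)\big).
$$
\end{lem}

\begin{proof}
Both sides vanish for $a=0$. Otherwise put $b=a\bar a$, so that $a^2=b\cdot a/\bar a$. By (\ref{nu}), the left side equals $\eta(b)\sum_\xi\nu(\xi)\psi(b\Tr(\xi))$. We claim that for every $x\in\F_q$,
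\begin{align}\label{fiber}
\sum_{\xi\in U,\ \Tr(\xi)=x}\nu(\xi)=\eta(x+2)-\eta(x-2).
\end{align}
For $x=\pm2$ the only term is $\xi=\pm1$, and (\ref{fiber}) follows from (\ref{nu}). If $x^2-4$ is a nonzero square, both sides are zero. If $x^2-4$ is a nonsquare, there are two terms, and $\eta(x-2)=-\eta(x+2)$. In that case $\xi=(1+\xi)/(1+\bar\xi)$, so (\ref{nu}) gives $\nu(\xi)=\eta(x+2)$. This proves (\ref{fiber}). The lemma follows, because $\sum_x\eta(x\pm2)\psi(bx)=\eta(b)\,\g\,\psi(\mp2b)$.
\end{proof}

We also need to count pairs of elements of $\cO$ with equal norms.

\begin{lem}\label{pairs}
For $r\geq1$, there are at most $q^{3r+12}$ pairs $x,y\in\cO$ of degree less than $r$ with $xx^*=yy^*$.
\end{lem}

\begin{proof}
Use coordinates over $\F_q[t]$ in the basis $1,\iota,z,\iota z$. By (\ref{norm}), the norm is the diagonal form with coefficients $1,-\iota^2,-t,\iota^2t$. Let $X_1,\dots,X_4$ be the coordinates of $x-y$, and let $Y_1,\dots,Y_4$ be the coordinates of $x+y$ multiplied by these coefficients. The vectors $X,Y$ determine $x,y$, and $xx^*-yy^*=\sum_iX_iY_i$. In the rest of this proof degrees are in $t$. All $X_i$ and $Y_i$ have degree less than $N=\lceil r/2\rceil+1$. So it suffices to count the solutions of $\sum_iX_iY_i=0$ in polynomials of degree less than $N$.

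There are $q^{4N}$ solutions with $X=0$. Otherwise write $X=aX'$, where the entries of $X'$ have no common factor and have maximum degree $e<N$. For a given $e$ there are at most $q^{4(e+1)}q^{N-e}$ such vectors $X$. Say that $\deg X_1'=e$. Every polynomial $b$ of degree less than $N+e$ can be written as $\sum_iX_i'Y_i$. Reducing $Y_2,Y_3,Y_4$ modulo $X_1'$ and adjusting $Y_1$, we can make their degrees less than $e$, and then $\deg Y_1<N$. So the linear map $Y\mapsto\sum_iX_i'Y_i$ has rank $N+e$, and its kernel has $q^{3N-e}$ elements. The number of solutions is therefore at most
$$
q^{4N}+\sum_{e=0}^{N-1}q^{4N+2e+4}\leq q^{6N+3}\leq q^{3r+12}. \qedhere
$$
\end{proof}

The last tool is the only deep one. Let $k=\F_q(t)$, and let $D$ be a quaternion division algebra over $k$. Let $v$ be a place of degree one at which $D$ splits, so that $D_v^\times\cong GL_2(k_v)$ acts on the $(q+1)$-regular Bruhat--Tits tree $T$. Write $\A$ for the adeles of $k$, and $\A^v$ for the adeles away from $v$.

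\begin{thm}[Drinfeld \cite{Drinfeld}, Jacquet--Langlands \cite{JL,BR}]\label{ramanujan}
Let $K$ be a compact open subgroup of $D^\times(\A^v)$, and suppose that $\Delta=D^\times\cap K$ acts freely on $T$. Then every eigenvalue $\lambda$ of the finite graph $\Delta\backslash T$ satisfies $\lambda=\pm(q+1)$ or $|\lambda|\leq2\sqrt q$.
\end{thm}

This is the result behind the constructions in \cite{MOR,LSV1}. We recall how it follows from the cited papers. The graph $\Delta\backslash T$ is a component of the graph defined by the Hecke operator at $v$ on the finite set $D^\times\backslash D^\times(\A)/K\,K_v$, where $K_v$ is the stabilizer in $D_v^\times$ of a vertex of $T$. Its eigenvalues therefore come from automorphic representations of $D^\times(\A)$. Those of dimension one give $\pm(q+1)$. The others correspond to cuspidal representations of $GL_2(\A)$ by \cite{JL,BR}, and these are tempered at $v$ by \cite{Drinfeld}.

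\section{A representation of the group \boldmath{$\wG$}}\label{Section_rep}

Give the space $\C^W$ of functions on $W$ the inner product $\langle F,F'\rangle=|W|^{-1}\sum_wF(w)\overline{F'(w)}$. Define
$$
u=(1+z)(1-z)^{-1}\in W,\qquad(LF)(w)=F(uw),\qquad J=4(2m+1).
$$
The element $u$ lies in the image of the commutative ring $\F_q[z]$, and $uu^*=1$. Since $2m+1$ is a power of $p$, we have $(1\pm z)^{2m+1}=1\pm z^{2m+1}$. Also $z(1-z)\equiv1+z$ modulo $1+t$. Hence
\begin{align}\label{u}
u^{2m+1}\equiv1\pmod{z^{2m}},\qquad u\equiv z\pmod{1+t}.
\end{align}
The second congruence gives $u^4\equiv1$ modulo $1+t$, so $u^{4p}\equiv1$ modulo $(1+t)^2$. Therefore $u^J=1$ in $W$. This is the reason for our choice of $f$: the order of $u$ is even, and it is only logarithmic in $|G|$. Let
$$
\cH=\{F\in\C^W:LF=-F\},\qquad\Pi=\frac1J\sum_{j\bmod J}(-1)^jL^j.
$$
Then $\Pi$ is the orthogonal projection onto $\cH$. Put $\varepsilon=\sqrt q/\g$, so that $\varepsilon^2=\eta(-1)$.

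\begin{lem}\label{rep}
The formula
$$
\big(\rho(x,\xi z^r)F\big)(w)=\varepsilon^r\nu(\xi)\,F\big((1-z)^{-r}wx\big)
$$
defines unitary operators on $\C^W$ that commute with $L$. Their restrictions to $\cH$ form a representation of $\wG$.
\end{lem}

\begin{proof}
Each operator is a permutation of $W$ times a scalar of absolute value one. It commutes with $L$ because $u$ commutes with $1-z$. By (\ref{nu}), the map $\xi z^r\mapsto\varepsilon^r\nu(\xi)$ is a character of $M$, so $\rho$ is multiplicative on pairs. Finally, $(1-z)^{-2}(1-t)=u$ gives $\rho(1-t,-t)=\varepsilon^2\nu(-1)L=-L$, and this is the identity on $\cH$.
\end{proof}

Our eigenvector will be the projection to $\cH$ of a quadratic phase function, which we now define. Put
$$
\ell=m+2,\qquad h=z^m(1+t)=z^\ell+z^{\ell-2},
$$
so that $hh^*=(-1)^mf$. Each $w\in W$ has a unique representative of degree less than $2\ell$. If $a$ is its coefficient of $z^{2\ell-1}$, set $\tau(w)=(-1)^\ell\Tr(a)$. Define the $\F_q$-bilinear form
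$$
\omega(w,w')=\tau(ww'^*).
$$
Let $\Lambda\subset W$ consist of the polynomials of degree less than $\ell$, and let $\Lambda'=hW$. Division by $h$ on the left shows that $W=\Lambda\oplus\Lambda'$, and $|\Lambda|=q^{2\ell}$. The subspace $\Lambda'$ is stable under right multiplication by $W$ and under left multiplication by $\F_q[z]$.

\begin{lem}\label{form}
The form $\omega$ has the following properties.
\begin{enumerate}[(i)]
\item It is alternating and nondegenerate.
\item If $e\in\F_q[z]$ and $x\in W$, then $\omega(ewx,ew'x)=\tau(ee^*\,xx^*\,ww'^*)$.
\item It vanishes on $\Lambda\times\Lambda$ and on $\Lambda'\times\Lambda'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A norm involves only even powers of $z$, so $\omega(w,w)=0$. If $w\neq0$ has degree $r<2\ell$, then the coefficient of $z^{2\ell-1}$ in $wz^{2\ell-1-r}a$ takes every value as $a$ runs over $\F_{q^2}$. So $\tau(wW)\neq0$.

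(ii) Since $xx^*$ is central, it is enough to show that $\tau(eye^*)=\tau(ee^*y)$ for all $y$. We have $\cO=\F_q[z]\oplus\iota\F_q[z]$. For $y\in\F_q[z]$ the two arguments of $\tau$ are equal. For $y\in\iota\F_q[z]$ both arguments lie in $\iota\F_q[z]$, because $e\iota=\iota e^*$, and $\tau$ vanishes there.

(iii) For $w,w'\in\Lambda$, the product $ww'^*$ has degree at most $2\ell-2$. For $\Lambda'$, apply (ii) with $e=h$ and $x=1$.
\end{proof}

Write each $w\in W$ as $w=w_0+w_1$ with $w_0\in\Lambda$ and $w_1\in\Lambda'$. Define
$$
Q(w)=\omega(w_0,w_1),\qquad\Phi(w)=\psi(Q(w)).
$$
Then $\Phi$ is a unit vector of $\C^W$, the form $Q$ vanishes on $\Lambda$, and Lemma \ref{form}(iii) gives
\begin{align}\label{shift}
Q(w+y)=Q(w)+\omega(w,y)\qquad\text{for }w\in W,\ y\in\Lambda'.
\end{align}

\begin{lem}\label{overlap}
Let $\sigma(w)=u^jw\gamma$, where $j\in\Z$ and $\gamma\in P$. Then
$$
|\langle\Phi\circ\sigma,\Phi\rangle|^2=\frac{|\Lambda\cap\sigma\Lambda|}{|\Lambda|}.
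$$
\end{lem}

\begin{proof}
The linear bijection $\sigma$ preserves $\Lambda'$, and it preserves $\omega$ by Lemma \ref{form}(ii). By (\ref{shift}), the function $Q(\sigma w)-Q(w)$ is constant on the cosets of $\Lambda'$. So $\langle\Phi\circ\sigma,\Phi\rangle$ is the average of $\psi(Q(w))$ over $w\in\sigma\Lambda$.

Let $w,w'\in\sigma\Lambda$. Then $\omega(w,w')=0$, which says that $\omega(w_0,w_1')=\omega(w_0',w_1)$. Hence
$$
Q(w+w')-Q(w)-Q(w')=\omega(w_0,w_1')+\omega(w_0',w_1)=2\omega(w_0',w_1).
$$
Since $\sigma\Lambda$ is a complement of $\Lambda'$, the component $w_0'$ runs over all of $\Lambda$. By Lemma \ref{form}, $\omega$ pairs $\Lambda$ with $\Lambda'$ nondegenerately. So $w$ lies in the radical of the displayed bilinear form exactly when $w_1=0$. The radical is thus $\Lambda\cap\sigma\Lambda$, and Lemma \ref{gauss} applies.
\end{proof}

\section{Spectrum of the matrix \boldmath{$\rho(S)$}}\label{Section_matrix}

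Let $\theta=\Pi\Phi\in\cH$. We show first that $\rho(S)\theta=2\sqrt q\,\theta$, and then that $\theta$ is not zero. The count in Section \ref{Section_spectrum} needs the second fact in a quantitative form.

\subsection{The eigenvalue \boldmath{$2\sqrt q$}}

Suppose that $w=\cdots+Az^{\ell-1}+Bz^\ell$ has degree at most $\ell$, where $A,B\in\F_{q^2}$ and the dots are now terms of lower degree. As $h$ has no term in $z^{\ell-1}$, we have $w_0=\cdots+Az^{\ell-1}$ and $w_1=\cdots+Bz^\ell$. The product $w_0w_1^*$ has degree at most $2\ell-1$, and its term of that degree is $Az^{\ell-1}(-z)^\ell\bar B=(-1)^\ell ABz^{2\ell-1}$. Therefore
\begin{align}\label{top}
Q(w)=\Tr(AB).
\end{align}

\begin{lem}\label{identity}
For every $y\in W$,
$$
\sum_{\xi\in U}\nu(\xi)\,\Phi\big(y(1+\xi z)\big)=\g\,\Big(\Phi\big((1-z)y\big)-\Phi\big((1+z)y\big)\Big).
$$
Moreover, $\langle L\Phi,\Phi\rangle=-1/q$.
\end{lem}

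\begin{proof}
Replace $y$ by $y+y'$ with $y'\in\Lambda'$. By (\ref{inverse}), (\ref{shift}), and Lemma \ref{form}(ii), each value of $\Phi$ in the identity is multiplied by the same number $\psi(\tau((1-t)yy'^*))$. So we may assume that $y\in\Lambda$, say $y=\cdots+bz^{\ell-2}+az^{\ell-1}$.

Define $\zeta\in U$ by $z^{\ell-1}\xi=\zeta z^{\ell-1}$. Thus $\zeta=\xi$ for odd $\ell$ and $\zeta=\bar\xi$ for even $\ell$, and $\nu(\zeta)=\nu(\xi)$ in both cases. We have
\begin{align*}
y(1+\xi z)&=\cdots+(a+b\bar\zeta)z^{\ell-1}+a\zeta z^\ell,\\
(1\pm z)y&=\cdots+(a\pm\bar b)z^{\ell-1}\pm\bar az^\ell.
\end{align*}
By (\ref{top}),
$$
Q\big(y(1+\xi z)\big)=\Tr(a^2\zeta)+\Tr(ab),\qquad Q\big((1\pm z)y\big)=\pm2a\bar a+\Tr(ab).
$$
After cancelling $\psi(\Tr(ab))$, the identity is Lemma \ref{salie}.

For the last claim, substitute $w=(1-z)y$. Then $\langle L\Phi,\Phi\rangle$ is the average over $y\in W$ of $\Phi((1+z)y)\overline{\Phi((1-z)y)}$. By the first paragraph of the proof, we may average over $\Lambda$ instead. This gives
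$$
\frac1{q^2}\sum_{a\in\F_{q^2}}\psi(4a\bar a)=\frac{1-(q+1)}{q^2}=-\frac1q. \qedhere
$$
\end{proof}

\begin{cor}\label{eigen}
We have $\rho(S)\theta=2\sqrt q\,\theta$.
\end{cor}

\begin{proof}
Put $y=(1-z)^{-1}w$ in Lemma \ref{identity} and multiply by $\varepsilon$. The result is
$$
\sum_{\xi\in U}\rho(1+\xi z,\xi z)\Phi=\sqrt q\,(\Phi-L\Phi).
$$
Now apply $\Pi$, which commutes with the operators on the left and satisfies $\Pi L=-\Pi$.
\end{proof}

\subsection{The length of the eigenvector}

\begin{lem}\label{length}
We have $\|\theta\|^2\geq1/J$.
\end{lem}

\begin{proof}
Let $a_j=\langle L^j\Phi,\Phi\rangle$, so that $J\|\theta\|^2=\sum_{j\bmod J}(-1)^ja_j$. We know that $a_0=1$ and $a_{\pm1}=-1/q$. Every residue modulo $J$ has a unique representative
$$
j=(2m+1)k+i,\qquad 0\leq k\leq3,\quad|i|\leq m.
$$
We claim that
\begin{align}\label{decay}
|a_j|\leq
\begin{cases}
q^{-|i|},&\text{if $|i|\leq m-2$ and $k=0$};\\
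q^{-|i|-4},&\text{if $|i|\leq m-2$ and $k\neq0$};\\
q^{3-m},&\text{if $|i|\geq m-1$}.
\end{cases}
\end{align}
Since $|a_{-j}|=|a_j|$, we may assume that $i\geq0$. By Lemma \ref{overlap}, the number $q^{2\ell}|a_j|^2$ is the order of the additive group $E$ of pairs $(x,y)\in\Lambda^2$ with $y=u^jx$ in $W$.

For $(x,y)\in E$, the polynomial $(1-z)^iy-(1+z)^ix$ is divisible by $z^{2m}$, by (\ref{u}). Its degree is at most $m+1+i$. Let $E_0$ be the subgroup of $E$ on which this polynomial is zero. Then $E_0=E$ if $i\leq m-2$, and $E_0$ has index at most $q^4$ in any case.

The ring $\cO$ is a free left $\F_q[z]$-module, and $1-z$, $1+z$, $1+t$ are pairwise coprime in $\F_q[z]$. So $(x,y)\in E_0$ implies that $x\in(1-z)^i\cO$, whence $|E_0|\leq q^{2(\ell-i)}$. This gives the first and third cases of (\ref{decay}). If $(x,y)\in E_0$, then $y=u^ix$ as well as $y=u^jx$, so $(u^{(2m+1)k}-1)x=0$ in $W$. Suppose that $k\neq0$. By (\ref{u}), the factor $u^{(2m+1)k}-1$ is congruent modulo $1+t$ to one of $z-1$, $-2$, $-z-1$. It is therefore a unit modulo $(1+t)^2$. Hence $x\in(1-z)^i(1+t)^2\cO$. For $i\leq m-2$ this gives $|E|\leq q^{2(\ell-i-4)}$, which is the second case.

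There are $16$ residues in the third case. Using $q\geq3$ and $m\geq7$, we conclude that
\begin{align*}
J\|\theta\|^2&\geq1+\frac2q-2\sum_{i\geq2}q^{-i}-3q^{-4}\sum_{i\in\Z}q^{-|i|}-16q^{3-m}\\
&\geq1+\frac1q\left(2-1-\frac29-\frac{16}{27}\right)>1. \qedhere
\end{align*}
\end{proof}

\section{Spectrum of the graphs \boldmath{$X(m,q)$}}\label{Section_spectrum}

\subsection{The multiplicity of \boldmath{$2\sqrt q$}}

One eigenvector of $\rho(S)$ yields as many independent eigenvectors of the Cayley graph as it has independent translates. We bound the number of these by showing that the translates of $\theta$ under $P$ are nearly orthogonal on average.

\begin{lem}\label{moment}
We have
$$
\frac1{|P|}\sum_{\gamma\in P}|\langle\rho(\gamma)\theta,\theta\rangle|^2\leq\frac{2q^{19}}{|\Lambda|}.
$$
\end{lem}

\begin{proof}
Since $\Pi$ is an orthogonal projection commuting with $\rho(\gamma)$,
$$
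\langle\rho(\gamma)\theta,\theta\rangle=\frac1J\sum_{j\bmod J}(-1)^j\langle L^j\rho(\gamma)\Phi,\Phi\rangle.
$$
By the Cauchy--Schwarz inequality and Lemma \ref{overlap}, it suffices to prove the following for each fixed $j$: the number of triples $(x,y,\gamma)\in\Lambda\times\Lambda\times P$ with $y=u^jx\gamma$ is at most $2q^{19}|P|$.

There are $|P|$ triples with $x=0$. Otherwise write $x=z^rx'$, where $x'$ has a nonzero constant term and $0\leq r<\ell<2m$. Then $y=z^ry'$ for some $y'\in\cO$. The norms of $x$ and $y$ agree modulo $f$ and have degree less than $2\ell$, so they are equal. Hence $x'$ and $y'$ have equal norms and degree less than $\ell-r$. By Lemma \ref{pairs}, there are at most $q^{3(\ell-r)+12}$ choices of $(x,y)$.

If $\gamma$ and $\gamma'$ both complete $(x,y)$ to a triple, then $x(\gamma-\gamma')\equiv0$ modulo $z^{2m}$. So $\gamma\equiv\gamma'$ modulo $z^{2m-r}$, and there are at most $q^{2r}$ choices of $\gamma$. Since $3\ell+12=(3m-1)+19$, the number of triples is at most
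$$
|P|+\sum_{r\geq0}q^{3\ell+12-r}\leq|P|\left(1+\frac32q^{19}\right)\leq2q^{19}|P|. \qedhere
$$
\end{proof}

\begin{lem}\label{mult}
There is a constant $c_1>0$, depending only on $q$, such that $2\sqrt q$ is an eigenvalue of $X(m,q)$ with multiplicity at least $c_1q^{2m}/m^2$.
\end{lem}

\begin{proof}
Let $\mu$ be the multiplicity of $2\sqrt q$ in $\Cay(\wG,S)$. The adjacency operator of this graph is right multiplication by $\alpha=\sum_{s\in S}s$ on the group algebra $\C[\wG]$. So $\mu$ is the codimension of the left ideal $\C[\wG](\alpha-2\sqrt q)$. By Corollary \ref{eigen}, this ideal lies in the kernel of the map $\beta\mapsto\rho(\beta)\theta$. Hence $\mu$ is at least the dimension of the span of the vectors $\rho(\gamma)\theta$ with $\gamma\in P$.

That dimension is the rank of the Gram matrix $B$ of these vectors. Applying the Cauchy--Schwarz inequality to the nonzero eigenvalues of $B$, and then Lemmas \ref{length} and \ref{moment}, we get
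$$
\mu\geq\frac{(\operatorname{trace}B)^2}{\operatorname{trace}B^2}
=\frac{\|\theta\|^4}{|P|^{-1}\sum_{\gamma\in P}|\langle\rho(\gamma)\theta,\theta\rangle|^2}
\geq\frac{q^{2\ell}}{2q^{19}J^2}=\frac{q^{2m-15}}{32(2m+1)^2}.
$$
The graph $\Cay(\wG,S)$ is a disjoint union of $[\wG:G]$ copies of $X(m,q)$, and $[\wG:G]\leq2(q+1)^2q^8$ by Lemma \ref{order}. Dividing $\mu$ by this index proves the lemma.
\end{proof}

\subsection{The second largest eigenvalue}

It remains to check that Theorem \ref{ramanujan} applies to our graphs. The argument is that of \cite{MOR}, with an extra congruence condition at infinity.

\begin{lem}\label{upper}
The graph $X(m,q)$ is Ramanujan.
\end{lem}

\begin{proof}
Let $k=\F_q(t)$ and $D=\cO\otimes_{\F_q[t]}k$. This is a quaternion division algebra over $k$ with reduced norm $xx^*$. For a finite place $w$ of $k$, let $\cO_w$ be the completion of $\cO$ at $w$. Let $v$ be the place $t=1$. If $z$ acts on $\F_{q^2}$ by conjugation, then $\cO/(1-t)\cO$ becomes the algebra of all $\F_q$-linear maps of $\F_{q^2}$. Lifting idempotents, we obtain $\cO_v\cong M_2(\F_q[[1-t]])$, with the norm as determinant. Let $o$ be the vertex of $T$ given by the standard lattice.

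The element $1+\xi z$ has determinant $1-t$. Modulo $1-t$, its image is the line $\{a\in\F_{q^2}:a=\xi\bar a\}$, and these $q+1$ lines are distinct. So the elements $1+\xi z$ send $o$ to its $q+1$ distinct neighbors. Let $\Gamma$ be the group that they generate in $D^\times/\langle1-t\rangle$. By (\ref{inverse}), this generating set is closed under inverses. The map $\gamma\mapsto\gamma o$ from the corresponding Cayley graph of $\Gamma$ to $T$ is a covering of a tree by a connected graph, and so it is an isomorphism. In particular, $\Gamma$ acts freely on $T$, and it has no relations other than (\ref{inverse}). Thus $1+\xi z\mapsto s_\xi$ extends to a homomorphism from $\Gamma$ onto $G$, and $X(m,q)$ is the quotient of $T$ by its kernel.

Let $K=\prod_{w\neq v}K_w$, where
$$
K_w=\{x\in\cO_w^\times:x\equiv1\bmod f\cO_w\}\quad\text{for finite }w,\qquad K_\infty=1+z^{-1}\F_{q^2}[[z^{-1}]].
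$$
This is a compact open subgroup of $D^\times(\A^v)$. We show that the kernel above is the image of $\Delta=D^\times\cap K$.

A word of odd length in $S$ is never trivial. Let $x\in\cO$ be a product of $2r$ factors $1+\xi z$. The corresponding word in $S$ is trivial exactly when $x\equiv(1-t)^r$ modulo $f$ and $x$ has leading term $(-t)^r$. These conditions say precisely that $x/(1-t)^r\in\Delta$. So it suffices to write each $\gamma\in\Delta$ in the form $x/(1-t)^r$.

The norm of $\gamma$ is a unit at every place other than $v$, so it is a constant. It is congruent to $1$ modulo $t$, so it equals $1$. Hence $\gamma o$ lies at an even distance $2r$ from $o$. Choose a product $x$ of $2r$ factors $1+\xi z$ with $xo=\gamma o$, and put $\delta=x/(1-t)^r$. The element $\delta^{-1}\gamma$ has norm one and fixes $o$, so it lies in $\cO_v$. It also lies in $\cO_w$ for every other finite $w$, and therefore in $\cO$. An element of $\cO$ of norm one has degree zero. Since $\delta^{-1}\gamma\equiv1$ modulo $z$, we get $\gamma=\delta$.

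Thus $X(m,q)\cong\Delta\backslash T$. As the elements of $\Delta$ have norm one, $\Delta$ embeds in $\Gamma$ and acts freely on $T$. Theorem \ref{ramanujan} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main_Theorem}]
There are infinitely many $m\geq7$ for which $2m+1$ is a power of $p$. For each of them $X(m,q)$ is connected, so its eigenvalue $q+1$ is simple. By Lemmas \ref{upper} and \ref{mult}, its second largest eigenvalue is $2\sqrt q$, with multiplicity at least $c_1q^{2m}/m^2$. By Lemma \ref{order}, its order $n$ is within a constant factor of $q^{3m}$. Hence the multiplicity is at least $c\,n^{2/3}/\log^2n$, where $c>0$ depends only on $q$.
\end{proof}

\section{Final Remarks}\label{Section_final}

Theorem \ref{Main_Theorem} answers Question \ref{Main_Question} and raises the exponent in Theorem \ref{HSZZ_Theorem} from $2/5$ to $2/3$. It does not determine the largest second eigenvalue multiplicity of a Cayley graph of bounded degree. In particular, we do not know whether Cayley graphs satisfy an upper bound $n^{1-c}$ with $c>0$. We have not tried to optimize the constants or the power of the logarithm.

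Theorem \ref{ramanujan} is used only to exclude eigenvalues between $2\sqrt q$ and $q+1$, and the lower bound on the multiplicity is independent of it. That lower bound relies on the quadratic character $\nu$, so it requires $q$ to be odd. For this reason cubic Cayley graphs, which would correspond to $q=2$, are not covered.

\end{document}
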